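# Vector and Axial-Vector Masses in the $U(3)_L\times U(3)_R$ Chiral Theory to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mass relations between vector and axial-vector mesons in the three-flavor chiral quark theory are extended to all orders in derivatives and in quark masses. The tensor coupling is included, so that both axial-vector nonets and their mixing are present. For a general class of regulators and couplings we determine the exact interval in which the lightest axial-vector mass can lie, given the vector mass and the constituent quark masses. In the leading-logarithm approximation we obtain closed formulas containing both $K_1(1270)$ and $K_1(1400)$. They give a strange-to-light constituent mass ratio of 1.4–1.5 and $\tau$ decay rates compatible with data.

---

When mesons acquire their kinetic terms from a quark loop, the same loop splits the vector mesons from their chiral partners. In the $U(3)_L\times U(3)_R$ theory Li [1] obtained

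$$\Big(1-\frac{1}{2\pi^2g^2}\Big)m_A^2=m_V^2+6m^2 \tag{1}$$

for the partners of $K^*$ and $\phi$. Here $g$ is the universal coupling and $m$ is the constituent quark mass. The loop was evaluated in the chiral limit and to fourth order in derivatives. The $1^{+-}$ nonet was absent, so there was only one $K_1$.

These restrictions have been relaxed separately in other work.

- For unequal quark masses $m$ and $M$, the divergent part of the loop gives $m_A^2=m_V^2+6mM$ [2]. A finite correction of the form (1) appears in ref. [3], and multi-quark interactions were added in ref. [4].
- The vector and axial-vector loops are known to all orders in momenta and masses [5]. Their poles have been found numerically for a particular confining regulator [6].
- Chizhov [7] introduced the tensor coupling and derived relations among four spin-1 states. That work and its sequel [8] keep only the divergent part of the loop and take equal quark masses.

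Here the three restrictions are removed together. The main result is eq. (11), with the proof that it is optimal. To our knowledge neither this result nor the unequal-mass formulas (24)–(28) have been given before. The order of presentation is: 1) the formalism; 2) the mass relations to all orders; 3) comparison with the fourth-order formula; 4) the two $K_1$ mesons; 5) $\tau$ decays; 6) conclusion and summary of the results.

## The formalism of the theory with vector and tensor couplings

We add the current quark masses $m_q$ and the tensor coupling of ref. [7] to the hadronic lagrangian of ref. [1]:

$$\begin{aligned}{\cal L}={}&\bar\psi\Big[i\gamma\cdot\partial+\gamma\cdot V+\gamma\cdot A\,\gamma_5+\tfrac{1}{\sqrt2}\sigma^{\mu\nu}(R_{\mu\nu}+i\gamma_5B_{\mu\nu})-m_0u-m_q\Big]\psi\\&+\tfrac14{\rm Tr}\,(V\mu_1V+A\mu_1A+R\mu_2R+B\mu_2B).\end{aligned}\tag{2}$$

Here $u$ is the nonlinear pseudoscalar field and $R_{\mu\nu}=(\partial_\mu R_\nu-\partial_\nu R_\mu)/\sqrt{-\partial^2}$, with $B_{\mu\nu}$ defined in the same way. The nonets $V,R$ have $J^{PC}=1^{--}$, $A$ has $1^{++}$, and $B$ has $1^{+-}$. They exhaust the spin-1 quark bilinears without relative derivatives. The theory without $R$ and $B$ will be called *minimal*.

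The coefficients $\mu_1,\mu_2$ are the same for chiral partners. As in ref. [1], they may differ between flavor sectors. They may also depend on the squared meson momentum $s=q^2$. This allows bare kinetic terms, $\mu_a\to\mu_a-Z_as$ with $Z_a\ge0$. It also allows a local tensor coupling with a constant mass term, which corresponds to $\mu_2\propto1/s$.

We work at leading order in $1/N_c$, in a flavor sector with constituent masses $0<m\le M$. Only transverse modes are needed, and these do not mix with the pseudoscalars. Let $n=q/\sqrt s$, $\epsilon\cdot n=0$ and $\epsilon^2=-1$. The vertices of $(V,R)$ are

$$\Gamma_1=\gamma\cdot\epsilon,\qquad\Gamma_2=\sqrt2\,(\gamma\cdot n)(\gamma\cdot\epsilon).$$

Those of $(A,B)$ are $\Gamma_a\gamma_5$ up to phases, and the $\gamma_5$'s reverse the sign of $m$ in the loop. Both loops are therefore given by

$$F_{ab}=2iN_c\int\frac{d^4k_1}{(2\pi)^4}\frac{T_{ab}}{(k_1^2-M^2)(k_2^2-m^2)},\qquad T_{ab}={\rm Tr}\big[\Gamma_a(\gamma\cdot k_2+\sigma m)\bar\Gamma_b(\gamma\cdot k_1+M)\big],\tag{3}$$

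where $k_1-k_2=q$ and $\bar\Gamma=\gamma^0\Gamma^\dagger\gamma^0$. We have $\sigma=1$ in the vector channel (superscript $V$) and $\sigma=-1$ in the axial-vector channel (superscript $A$).

Put $k_1=l+(1-x)q$ and $k_2=l-xq$. The Feynman denominator is $(l^2-\Delta)^2$, with

$$\Delta=m^2+x\delta-ys,\qquad y=x(1-x),\qquad\delta=M^2-m^2.\tag{4}$$

Dropping terms odd in $l$,

$$\begin{aligned}T_{11}&=4\,[2(\epsilon\cdot l)^2+l^2-ys-\sigma mM],\\T_{12}&=T_{21}=-4\sqrt{2s}\,[xM+\sigma(1-x)m],\\T_{22}&=8\,[2(n\cdot l)^2-2(\epsilon\cdot l)^2-l^2-ys-\sigma mM].\end{aligned}$$

We use the usual symmetry-preserving prescription (see ref. [6]). Symmetric integration removes the $l$-dependent part of $T_{22}$ and leaves $l^2/2$ in the bracket of $T_{11}$. The vector Ward identity replaces this term by $\Delta$. (In dimensional regularization $T_{22}$ leaves an extra polynomial independent of $\sigma$, which we count as part of $\mu_2$.) The regulator then enters through a single function,

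$$L(\Delta)=-\frac{8iN_c}{3}\int_{\rm reg}\frac{d^4l}{(2\pi)^4}\frac1{(l^2-\Delta)^2}.$$

With $\beta=3/\sqrt2$, the inverse propagator is the $2\times2$ matrix

$$G(s)={\rm diag}(\mu_1,\mu_2)-F(s),\qquad F(s)=\int_0^1dx\,L(\Delta)\,N(x,s),\tag{5}$$

$$\begin{aligned}N_{11}&=6ys-3m^2-3x\delta+3\sigma mM,\\N_{22}&=6ys+6\sigma mM,\\N_{12}&=2\beta\sqrt s\,[xM+\sigma(1-x)m].\end{aligned}\tag{6}$$

No expansion in $s$, $m$ or $M$ has been made. The element $F^V_{11}$ is proportional to the $K^*$ kernel of ref. [6]. For constant $L$ and $M=m$, eq. (5) reproduces the quadratic lagrangian of ref. [7].

We denote the first positive zeros of $\det G^V$ and $\det G^A$ by $m_V^2$ and $m_A^2$. In the minimal theory $G$ is replaced by $G_{11}$. Three conditions are assumed.

**(a)** $L$ is continuously differentiable, with $L>0$ and $L'\le0$, for $\Delta\le M^2$.

**(b)** $\mu_1(s)$ and $\mu_2(s)$ are continuous and nonincreasing for $s>0$.

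**(c)** $G^V$ is positive definite at small $s>0$, and the vector meson exists with $m_V^2\ge3\delta$.

Condition (a) holds for constant $L$, which is the leading-logarithm approximation. It holds for every positive proper-time weight with ultraviolet and infrared cutoffs, including the confining regulator of refs. [6,9]. It also holds for the dimensionally regularized function

$$L=g^2-\frac1{2\pi^2}\ln\frac{\Delta}{M^2}=g^2+\frac1{2\pi^2}\sum_{k\ge1}\frac1k\Big(1-\frac{\Delta}{M^2}\Big)^k\tag{7}$$

with any finite number of terms kept. It excludes the unphysical threshold for decay into free quarks, which the summed logarithm contains.

The inequality in (c) is automatic for equal masses. For the $K^*$ with $m=0.30$ GeV, it holds up to $M=0.59$ GeV.

## Mass relations of vector and axial-vector mesons to all orders

Write $v=m_V$. For a trial axial-vector mass $w$ define

$$d=w^2-v^2,\qquad h=\beta\,[(M+m)v-(M-m)w].\tag{8}$$

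We fix $w$ by

$$\sqrt{(d-6mM)(d-12mM)}=h,\qquad d>12mM.\tag{9}$$

This equation has exactly one solution. As $w$ grows from $\sqrt{v^2+12mM}$, the left side increases from zero without bound, while $h$ does not increase. At the starting point $h>0$ is equivalent to $v^2>3(M-m)^2$, which follows from (c). For equal masses,

$$w^2=m_V^2+9m^2+3m\sqrt{m^2+2m_V^2}.\tag{10}$$

We shall show that under (a)–(c) an axial-vector meson exists and

$$\boxed{\,m_V<m_A\le w\,}\tag{11}$$

In the minimal theory the corresponding relation is

$$m_V^2<m_A^2\le m_V^2+6mM.\tag{12}$$

Neither the regulator nor the couplings appear in these relations. Every value in either interval is realized by some theory obeying (a)–(c).

**The lower limit**

By (c) and continuity, $G^V(s)$ is positive semidefinite for $0<s\le v^2$. Eq. (6) and $L>0$ give $G^A_{aa}>G^V_{aa}$ and $|G^A_{12}|\le-G^V_{12}$. For real $\varphi\ne0$ put $\tilde\varphi=(|\varphi_1|,|\varphi_2|)$. Then

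$$\varphi^TG^A\varphi>\tilde\varphi^TG^V\tilde\varphi\ge0.$$

Thus $G^A$ is positive definite for $0<s\le v^2$, and there is no axial-vector pole in this range. The same argument applies to $G_{11}$.

**An identity connecting the two channels**

The matrix $G^V(v^2)$ is positive semidefinite and singular, and its off-diagonal element is negative. It therefore has a null vector $\varphi$ with positive components. The upper limit will follow from

$$\varphi^T\big[F^A(w^2)-F^V(v^2)\big]\varphi\ge0.\tag{13}$$

Indeed, eq. (13) and (b) imply $\varphi^TG^A(w^2)\varphi\le0$. The lowest eigenvalue of $G^A$ must then vanish somewhere in $v^2<s\le w^2$.

To prove eq. (13), we interpolate between the two channels. For $0\le t\le1$ let

$$s_t=v^2+td,\qquad N_t=(1-t)N^V(x,v^2)+tN^A(x,w^2),\qquad\Phi(t)=\int_0^1dx\,L\big(\Delta(x,s_t)\big)N_t.$$

Then $\Phi(0)=F^V(v^2)$ and $\Phi(1)=F^A(w^2)$. Using $\partial_x[y(1-2x)]=1-6y$, eq. (6) gives

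$$\partial_tN_t=K-\partial_x(yC),\tag{14}$$

where

$$K=\begin{pmatrix}d-6mM&-h\\-h&d-12mM\end{pmatrix},\qquad C=\begin{pmatrix}(1-2x)d&c\\c&(1-2x)d\end{pmatrix},$$

$$c=\beta\,[(M+m)w-(M-m)v]=h+2\beta M(w-v).\tag{15}$$

We integrate the last term of eq. (14) by parts. There is no boundary term, since $y$ vanishes at $x=0,1$. Together with $\partial_t\Delta=-yd$, this yields

$$\Phi'(t)=K\int_0^1dx\,L+d\int_0^1dx\,(-L')\,y\,W,\qquad W=N_t-\frac{\partial_x\Delta}{d}\,C.\tag{16}$$

With $\sigma_t=1-2t$, the elements of $W$ are

$$\begin{aligned}W_{11}&=(1+2y)s_t-(1+x)\delta-3m^2+3\sigma_tmM,\\W_{22}&=(1+2y)s_t-(1-2x)\delta+6\sigma_tmM,\\W_{12}&=2\beta\big\{xM[(1-t)v+tw]+(1-x)m[(1-t)v-tw]\big\}-\frac cd\,[\delta-(1-2x)s_t].\end{aligned}\tag{17}$$

Eqs. (14)–(17) hold for any $w>v$. The regulator appears in them only through the nonnegative weights $L$ and $-L'$.

For the minimal theory choose $d=6mM$. Then $K_{11}=0$ and $s_t+3\sigma_tmM=v^2+3mM$, so

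$$W_{11}\ge v^2-2\delta+3m(M-m)>0.$$

Hence $\Phi'_{11}\ge0$, which proves eq. (12).

**The upper limit with tensor coupling**

Now let $w$ be the solution of eq. (9). Then $K$ is positive semidefinite and $0<h<d-6mM$. Since $\varphi$ has positive components, eq. (13) follows from eq. (16) if

$$W_{11}\ge0,\qquad W_{22}\ge0,\qquad W_{12}+\sqrt{W_{11}W_{22}}\ge0\tag{18}$$

on the square $0\le x,t\le1$.

It suffices to check the four corners. The diagonal elements are concave in $x$ and linear in $t$, and $W_{12}$ is linear in each variable. The geometric mean of two nonnegative concave functions is concave. So each expression in eq. (18) is concave in each variable separately, and takes its minimum at a corner.

At $x=0$, $t=0$, all three elements are positive:

$$W_{11}=v^2-\delta+3m(M-m),\qquad W_{22}=v^2-\delta+6mM,\qquad W_{12}=2\beta mv+\frac cd(v^2-\delta).$$

At $x=0$, $t=1$, we have $W_{11}\ge W_{22}=w^2-\delta-6mM>0$. Since $w^2-\delta\ge d$,

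$$W_{12}=-2\beta mw+\frac cd(w^2-\delta)\ge c-2\beta mw=\beta(M-m)(w-v)\ge0.$$

The two corners with $x=1$ can be treated together. For $t=0,1$ put $z=s_t+\delta-6tmM$. Then

$$z\ge v^2+\delta\ge4\delta,\qquad W_{11}\ge z-3\delta,\qquad W_{22}\ge z.$$

Because $z\ge4\delta$, it follows that

$$\sqrt{W_{11}W_{22}}\ge\sqrt{z(z-3\delta)}\ge z-2\delta.\tag{19}$$

At both corners the second form of $c$ in eq. (15) gives

$$W_{12}=-\frac hd(s_t+\delta)+2\beta M\,\frac{vw-\delta}{v+w}.\tag{20}$$

The first term is at least $-z$. For $t=0$ this follows from $h<d$. For $t=1$ it follows from $h/d<1-6mM/d$ and $w^2+\delta\ge d$.

The fraction in the second term increases with $w$, so it is at least $(v^2-\delta)/2v\ge v/3$. The second term is therefore at least $\sqrt2Mv$. Since $M\ge\sqrt\delta$ and $v\ge\sqrt{3\delta}$, this is at least $\sqrt6\,\delta\ge2\delta$.

Thus $W_{12}\ge2\delta-z$, and adding eq. (19) gives eq. (18). This completes the proof of eq. (11).

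**The intervals are optimal**

Take $L=1$. By eq. (9), $K=hP$, where

$$P=\begin{pmatrix}\xi&-1\\-1&1/\xi\end{pmatrix},\qquad\xi=\sqrt{\frac{d-6mM}{d-12mM}}.$$

Choose constant $\mu_1,\mu_2$ so that $G^V(v^2)=\beta(M+m)vP$. This is possible because the off-diagonal element already has the required value. Then

$$G^A(w^2)=G^V(v^2)-K=\beta(M-m)wP.\tag{21}$$

Both matrices are positive semidefinite and singular. When $s$ is lowered, the diagonal elements of $G$ increase strictly and $|G_{12}|$ does not increase. These are therefore the first zeros, condition (c) holds, and $m_A=w$.

For $v<w'<w$, let $\lambda>0$ be the lowest eigenvalue of $G^A(w'^2)$. Replace

$$\mu_a\to\mu_a-\lambda\,\frac{s-v^2}{w'^2-v^2}.$$

This preserves (b) and leaves $m_V=v$. By the same argument it gives $m_A=w'$. In the minimal theory, constant $L$ and $\mu_1$ give equality in eq. (12), and the same replacement gives all lower values.

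Consequently eqs. (11) and (12) are the complete relations among $m_V,m_A,m,M$ in this class of theories.

**Dependence on the strange quark mass**

Put $e=v-\sqrt3(M-m)$, which is positive by (c). At the trial value $w=v+2\sqrt3\,m$ we have $d-12mM=4\sqrt3\,me$ and $h=3\sqrt2\,me$. The left side of eq. (9) then already exceeds the right side. Therefore

$$0<m_A-m_V<2\sqrt3\,m.\tag{22}$$

For any $M$ allowed by (c), the splitting between $K^*$ and the lighter $K_1$ is bounded by the light constituent mass alone.

## Comparison with the fourth-order mass formula

Eq. (1) gives $m_A^2>m_V^2+6m^2$, outside the interval (12). To locate the difference, take the minimal theory with $M=m$ and constant $\mu_1$, and keep the $k=1$ term of eq. (7). Then

$$F^V_{11}=g^2s+\frac{s^2}{10\pi^2m^2},\qquad F^A_{11}=F^V_{11}-6g^2m^2-\frac{s}{2\pi^2}.$$

Eliminating $\mu_1$ between the two pole conditions gives

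$$\Big(1-\frac1{2\pi^2g^2}\Big)m_A^2+\frac{m_A^4-m_V^4}{10\pi^2g^2m^2}=m_V^2+6m^2.\tag{23}$$

Without the second term this is eq. (1). That term is of sixth order in covariant derivatives, but at the pole it outweighs the fourth-order correction and has the opposite sign. For $g=0.35$, $m=0.30$ GeV and $m_\rho=0.77$ GeV, which correspond to the inputs of ref. [1], it lowers $m_{a_1}$ from 1.39 to 0.99 GeV. By eq. (12), no number of further terms in eq. (7) can raise it above 1.07 GeV.

Conversely, the observed $m_V=0.775$ GeV and $m_A=1.23$ GeV [10] require $m\gtrsim0.39$ GeV in the minimal theory. With the tensor coupling, eq. (10) requires only $m\gtrsim0.18$ GeV.

The same bound applies to ref. [6], where $m=0.37$ GeV and $m_\rho=0.93$ GeV. Eq. (12) limits the $a_1$–$\rho$ splitting to 0.37 GeV. At those masses, no regulator obeying (a) could replace the spin-orbit factor introduced there to obtain 0.45 GeV. The importance of a chirality-flipping coupling for this splitting is known from numerical Bethe–Salpeter studies [11].

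## Masses and mixing of $K_1(1270)$ and $K_1(1400)$

This section and the next use the leading-logarithm approximation, $L=g^2$ with constant $\mu_a$. The quark masses remain arbitrary. Eq. (5) gives

$$g^{-4}\det G=(a_\sigma-s)(b_\sigma-s)-\tfrac92(M+\sigma m)^2s,\tag{24}$$

$$a_\sigma=\frac{\mu_1}{g^2}+\tfrac32(M-\sigma m)^2,\qquad b_\sigma=\frac{\mu_2}{g^2}-6\sigma mM.$$

Each channel has two roots, and we mark the heavier state by a prime. The sum of the roots is $(\mu_1+\mu_2)/g^2+6(M^2+m^2)$, which does not depend on $\sigma$. Hence

$$m_{K^*}^2+m_{K^{*\prime}}^2=m_{K_1(1270)}^2+m_{K_1(1400)}^2.\tag{25}$$

For equal quark masses this is the relation $m_\rho^2+m_{\rho'}^2=m_{a_1}^2+m_{b_1}^2$ of ref. [7]. Eq. (25) shows that it survives both unequal masses and $K_1$ mixing.

Write $a=a_{-1}$ and $b=b_{-1}$. The axial-vector determinant is nonpositive at $s=b$, so $b$ lies between the roots. We can therefore define the mixing angle by the residues of the $A$ propagator:

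$$g^2[(G^A)^{-1}]_{11}=\frac{b-s}{(m_A^2-s)(m_{A'}^2-s)}=\frac{\sin^2\theta}{m_A^2-s}+\frac{\cos^2\theta}{m_{A'}^2-s}.$$

This definition and the product of the roots give

$$b=m_A^2\cos^2\theta+m_{A'}^2\sin^2\theta,\qquad a=m_A^2m_{A'}^2/b.\tag{26}$$

Evaluating eq. (24) at $s=b$, $\sigma=-1$ gives

$$(m_{A'}^2-m_A^2)\sin2\theta=3\sqrt{2b}\,(M-m).\tag{27}$$

The product of the vector roots gives

$$m_V^2m_{V'}^2=(a-6mM)(b-12mM),\tag{28}$$

where both factors are positive by (c).

We take as inputs the masses 0.892, 1.253 and 1.403 GeV [10]. Eq. (25) predicts $m_{K^{*\prime}}=1.66$ GeV, to be compared with $1.718\pm0.018$ GeV for $K^*(1680)$. For each $\theta$, eq. (27) fixes $M-m$ and eq. (28) fixes $mM$.

The results are in Table II. Between the two solutions $\theta\approx33^\circ$ and $57^\circ$ of ref. [12], the ratio $M/m$ stays in the range 1.4–1.5. Independent determinations from the pseudoscalar sector give 1.43 [6] and 1.5 [13]. In the NJL model, $K_1$ mixing was first studied in ref. [14], using a derivative coupling for the $1^{+-}$ nonet.

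## Decays of $\tau\to K_1(1270)\nu$ and $\tau\to K_1(1400)\nu$

A shift of $V$ and $A$ removes the $W$ field from the quark loop. The $W$ then couples to the transverse modes only through $\mu_1V$ and $\mu_1A$. The squared coupling of a meson $X$ to the weak current is therefore proportional to its residue $Z_X$ in $g^2(G^{-1})_{11}$, with the same constant in both channels. For narrow resonances,

$$\Gamma(\tau\to X\nu)\propto\frac{Z_X}{m_X^2}\Big(1-\frac{m_X^2}{m_\tau^2}\Big)^2\Big(1+\frac{2m_X^2}{m_\tau^2}\Big),\tag{29}$$

$$Z_{K_1(1270)}=\sin^2\theta,\qquad Z_{K_1(1400)}=\cos^2\theta,\qquad Z_{K^*}=\frac{b-12mM-m_{K^*}^2}{m_{K^{*\prime}}^2-m_{K^*}^2}.$$

Table II gives the ratios to $\Gamma(\tau\to K^*(892)\nu)$. Both are compatible with the data for $\theta$ between about $33^\circ$ and $45^\circ$. The $K_1(1270)$ mode has no counterpart in the minimal theory.

## Conclusion

The complete relation between the lightest vector and axial-vector masses in the theory (2), under conditions (a)–(c), is eq. (11). For minimal coupling it is eq. (12). Both hold to all orders in derivatives and quark masses, and both are optimal. The enhancement factor in eq. (1) does not survive the higher orders. A squared-mass splitting larger than $6mM$ can instead be produced by the tensor coupling.

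For equal quark masses, the solution (21) that reaches the upper limit has degenerate $1^{++}$ and $1^{+-}$ mesons, as is nearly true in nature. With one common quark mass fixed by $m_{a_1}$, eq. (10) gives 1.34 and 1.46 GeV in the $u\bar s$ and $s\bar s$ sectors. The observed averages are 1.33 and 1.42 GeV.

These are results about quark-loop theories at leading order in $1/N_c$, and they are not derived from QCD. They do not cover momentum-dependent quark masses, complex poles above a quark threshold, or mass terms that differ between chiral partners, such as those of ref. [4].

Eqs. (24)–(29) require the leading-logarithm approximation in addition, and they do not provide a global fit. They leave no place for $K^*(1410)$. The value $m\approx0.14$ GeV found from the strange mesons is about half that of ref. [1]. Inserted in eq. (10), it gives an upper limit 9% below the observed $b_1$ mass.

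**Table I. Summary of the mass relations (GeV).** $M_u$ and $M_s$ are the constituent masses. The last four rows are upper limits on the lightest $1^+$ mass.

| | $u\bar d$ | $u\bar s$ | $s\bar s$ |
|---|---|---|---|
| $m_V$ (input) | 0.775 | 0.892 | 1.019 |
| Observed $1^+$ masses [10] | 1.23, 1.23 | 1.25, 1.40 | 1.41, 1.43 |
| Eq. (1), $g=0.35$, $m=0.30$ | 1.39 | 1.51 | 1.64 |
| Eq. (12), $M_u=M_s=0.30$ | 1.07 | 1.16 | 1.26 |
| Eq. (12), $M_u=0.30$, $M_s=0.45$ | 1.07 | 1.27 | 1.50 |
| Eq. (11), $M_u=0.30$, $M_s=0.45$ | 1.56 | 1.72 | 2.21 |
| Eq. (11), $M_u=M_s=0.183$ | 1.23 (input) | 1.34 | 1.46 |

**Table II. Summary of the results for strange mesons, eqs. (25)–(29).**

| | $\theta=33^\circ$ | $\theta=45^\circ$ | $\theta=57^\circ$ | Experiment [10] |
|---|---|---|---|---|
| $m$ (GeV) | 0.144 | 0.144 | 0.149 | |
| $M$ (GeV) | 0.210 | 0.215 | 0.212 | |
| $M/m$ | 1.46 | 1.49 | 1.42 | |
| $m_{K^{*\prime}}$ (GeV) | 1.66 | 1.66 | 1.66 | $1.718\pm0.018$ |
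| $\Gamma(\tau\to K_1(1270)\nu)/\Gamma(\tau\to K^*\nu)$ | 0.33 | 0.49 | 0.61 | $0.39\pm0.09$ |
| $\Gamma(\tau\to K_1(1400)\nu)/\Gamma(\tau\to K^*\nu)$ | 0.40 | 0.25 | 0.13 | $0.14\pm0.22$ |
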